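\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[a4paper,text={160true mm,230true mm},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Claim}{Claim}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\cC{{\mathcal C}}
\def\Leb{\operatorname{Leb}}
\def\PES{\operatorname{PES}}
\def\dd{\,{\rm d}}

\begin{document}

\title{A short proof of the Bernoulli property of\\ Sinai-Ruelle-Bowen measures for flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Luo and Yang: a weakly mixing hyperbolic SRB measure of a $C^{1+\beta}$ flow, with or without singularities, is Bernoullian. The proof does not pass through the K-property, and it uses no rectangles, distortion estimates or coding.
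\end{abstract}

\tableofcontents

\section{Introduction}\label{SEC:1}

Many smooth systems with hyperbolic behavior are known to be Bernoullian.
Ornstein and Weiss~\cite{OrW73} proved this for geodesic flows on surfaces of negative curvature, and Ratner~\cite{Rat74} extended their method to Gibbs measures of Anosov flows.
In the non-uniformly hyperbolic case, Pesin~\cite{Pes77} treated smooth measures, and Ledrappier~\cite{Led84} treated SRB measures of diffeomorphisms.
General versions of the argument were given by Chernov and Haskell~\cite{ChH96} and by Ornstein and Weiss~\cite{OrW98}.

A second approach goes through symbolic dynamics; see Ledrappier, Lima and Sarig~\cite{LLS16}.
Codings for flows with singularities were recently constructed by Li and Liu~\cite{LiL26} and by Buzzi, Crovisier, Lima, Luo and Yang~\cite{BCLLY26}.
They yield the Bernoulli property, up to a period, for classes of hyperbolic equilibrium states.

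For SRB measures of flows that may have singularities, the Bernoulli property is due to Luo and Yang~\cite{LuY26}.
Our purpose is to prove their theorem by a simpler method.

Let $M$ be a compact Riemannian manifold without boundary, and let $\{T^t\}_{t\in\RR}$ be the flow of a $C^{1+\beta}$ vector field $X$ on $M$, where $\beta>0$.
We write $T=T^1$.
An invariant probability measure $\mu$ of the flow is called
\begin{itemize}
\item \emph{hyperbolic} if the zeros of $X$ form a $\mu$-null set and, almost everywhere, exactly one of the $\dim M$ Lyapunov exponents vanishes;
\item an \emph{SRB measure} if it has positive Lyapunov exponents and absolutely continuous conditional measures on unstable manifolds (see Section~\ref{Sec:SRB});
\item \emph{weakly mixing} if $\frac1t\int_0^t|\mu(A\cap T^{-s}B)-\mu(A)\mu(B)|\dd s\to0$ as $t\to\infty$, for all measurable sets $A,B$;
\item \emph{Bernoullian} if $(M,\mu,T)$ is isomorphic to a Bernoulli shift.
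\end{itemize}

\begin{theoremalph}[Luo--Yang]\label{Thm:main}
Every weakly mixing hyperbolic SRB measure of a $C^{1+\beta}$ flow $\{T^t\}_{t\in\RR}$ is Bernoullian.
\end{theoremalph}

The proof in~\cite{LuY26}, like its Banach space analogue~\cite{MLZ26}, follows the two steps of Ornstein and Weiss.
The first step derives the K-property from weak mixing.
The second builds almost measure-preserving maps, rectangle by rectangle, and needs holonomy Jacobians and SRB densities close to $1$.

We replace both steps by the study of one function on $M\times M$: a distance between the unstable conditional measures at $x$ and at $y$.
A convexity argument shows that this function is invariant under $T\times T$, so weak mixing makes it constant.
The constant is zero because, after a short flow and a projection along stable manifolds, all conditional measures have densities in a single separable space $L^1(m)$.

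The distance makes sense for any homeomorphism $T$ of a compact metric space $(M,d)$ with $d\le1$.
On a manifold, $d$ will be the minimum of $1$ and the Riemannian distance.
Recall that a \emph{coupling} of two probability measures on $M$ is a probability measure on $M\times M$ having them as marginals.

\begin{Definition}\label{Def:D}
For $n\ge1$ let $d_n(x,y)=\frac1n\sum_{k=1}^n d(T^kx,T^ky)$.
For Borel probability measures $\nu,\nu'$ on $M$, put
$$D_n(\nu,\nu')=\inf_\lambda\int d_n\dd\lambda,\qquad D(\nu,\nu')=\limsup_{n\to\infty}D_n(\nu,\nu'),$$
where $\lambda$ ranges over the couplings of $\nu$ and $\nu'$.
\end{Definition}

\begin{Definition}\label{Def:separable}
Let $\mu$ be a $T$-invariant probability measure, and let $\eta$ be a measurable partition with conditional measures $\{\mu_x\}_{x\in M}$.
We call $\eta$
\begin{itemize}
\item \emph{increasing} if $T\eta\le\eta$, that is, $\eta$ refines $T\eta$ modulo $\mu$;
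\item \emph{generating} if $\bigvee_{k\in\ZZ}T^k\eta$ is the partition into points modulo $\mu$;
\item \emph{$D$-separable} if there is a countable set $\cC$ of probability measures such that $\inf_{\nu\in\cC}D(\mu_x,\nu)=0$ for $\mu$-almost every $x$.
\end{itemize}
\end{Definition}

We split Theorem~\ref{Thm:main} into a geometric statement and an abstract one.

\begin{Theorem}\label{Thm:SRB-to-sep}
Assume that $\mu$ is an ergodic hyperbolic SRB measure of a $C^{1+\beta}$ flow.
Then every measurable partition subordinate to $W^u$ is $D$-separable.
\end{Theorem}

\begin{Theorem}\label{Thm:sep-to-B}
Assume that $T$ is a homeomorphism of a compact metric space $M$, and that $\mu$ is an invariant probability measure for which $(T\times T,\mu\times\mu)$ is ergodic.
If there is an increasing, generating, $D$-separable measurable partition, then $(M,\mu,T)$ is isomorphic to a Bernoulli shift.
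\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By weak mixing, $T\times T$ is ergodic (Lemma~\ref{Lem:time-one}), and hence so is $T$.
Ledrappier and Strelcyn provide an increasing generating partition subordinate to $W^u$ (Theorem~\ref{Thm:LS}).
It is $D$-separable by Theorem~\ref{Thm:SRB-to-sep}, so Theorem~\ref{Thm:sep-to-B} applies.
\end{proof}

Apart from textbook facts, we quote Pesin's invariant manifolds and their absolute continuity, the Ledrappier--Strelcyn partition, and Ornstein's criterion.
All of these are also used in~\cite{LuY26}, and we need absolute continuity only as a statement about null sets.

Several ideas below have earlier sources.
Verifying Ornstein's criterion by matching unstable plaques along center-stable manifolds is the idea of~\cite{OrW73}.
Matchings of plaques under which orbits stay close most of the time are also central in Dolgopyat, Kanigowski and Rodriguez Hertz~\cite{DKR24}.
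For Ornstein's distance $\bar d$ viewed as a Kantorovich distance, see Vershik~\cite{Ver06}.
The end of the proof of Proposition~\ref{Pro:zero} is the classical argument that a weakly mixing system has no nontrivial separable isometric factor; see Glasner and Weiss~\cite{GlW16}.
Theorem~\ref{Thm:sep-to-B} is in the spirit of Berbee's dichotomy for absolute regularity~\cite{Ber86}, which concerns total variation, and of Rudolph's theorem that weakly mixing isometric extensions of Bernoulli shifts are Bernoulli~\cite{Rud78}.
We have not found it in the literature.

\section{Pesin theory}\label{Sec:Pesin}

Here $\mu$ is an ergodic hyperbolic measure of the flow.
The results we quote are applied to the $C^{1+\beta}$ diffeomorphism $T$ of the compact manifold $M$.
They allow zero exponents, and they are not affected by the zeros of $X$.
By a \emph{disc} we mean an embedded $C^1$ disc, and $\Leb_V$ is the Riemannian volume of an immersed submanifold $V$.

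\subsection{Pesin blocks and invariant manifolds}

Oseledets' theorem gives, almost everywhere, a splitting $T_xM=E^u(x)\oplus E^c(x)\oplus E^s(x)$ according to the sign of the exponents.
It is invariant under the flow, since $T^t$ commutes with $T$.
The vectors $D_xT^n(X(x))=X(T^nx)$ are bounded for $n\in\ZZ$, so $X(x)\in E^c(x)$.
Hyperbolicity therefore means that $X(x)\ne0$ and $E^c(x)=\RR X(x)$.
Define
\begin{align*}
W^s(x)&=\Big\{y:\ \limsup_{n\to+\infty}\tfrac1n\log d(T^nx,T^ny)<0\Big\},\\
W^u(x)&=\Big\{y:\ \limsup_{n\to+\infty}\tfrac1n\log d(T^{-n}x,T^{-n}y)<0\Big\}.
\end{align*}
These sets are permuted by the flow.
For the next two theorems, see \cite{Pes76}, \cite{PuS89} and \cite[Chapters 7 and 8]{BaP07}.

\begin{Theorem}[Invariant manifolds]\label{Thm:manifolds}
There is a flow-invariant set $\Gamma$ of full measure, on which the above splitting is defined and $E^c=\RR X\neq\{0\}$, with the following properties.
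\begin{enumerate}
\item For $x\in\Gamma$, the set $W^u(x)$ is an injectively $C^1$-immersed Euclidean space, tangent to $E^u(y)$ at every $y\in W^u(x)\cap\Gamma$.
\item There are compact sets $\PES_\ell\subset\Gamma$, $\ell\ge1$, whose union $\Lambda$ has full measure, and for each $z\in\PES_\ell$ a disc $W^s_\ell(z)\subset W^s(z)$ centered at $z$ and tangent there to $E^s(z)$.
For fixed $\ell$, this disc depends continuously on $z$ in the $C^1$ topology.
\end{enumerate}
\end{Theorem}

\subsection{Holonomy maps and absolute continuity}

Let $z\in\PES_\ell$, and let $V,\Sigma$ be discs of dimension $\dim M-\dim E^s$ that meet $W^s_\ell(z)$ transversally, at the points $z$ and $z'$ respectively.
For $w\in V\cap\PES_\ell$ near $z$, the disc $W^s_\ell(w)$ meets $\Sigma$ at a unique point $h(w)$ near $z'$.
The map $h$ is the \emph{stable holonomy} from $V$ to $\Sigma$.

\begin{Theorem}[Absolute continuity]\label{Thm:holonomy}
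On a small enough neighborhood of $z$ in $V\cap\PES_\ell$, the preimage under $h$ of every $\Leb_\Sigma$-null set is $\Leb_V$-null.
\end{Theorem}

\subsection{Unstable partitions and the SRB property}\label{Sec:SRB}

A measurable partition $\eta$ is \emph{subordinate to $W^u$} if, for almost every $x$, the atom $\eta(x)$ lies in $W^u(x)$ and contains a neighborhood of $x$ in $W^u(x)$.
The SRB property means that the conditional measures of any such partition satisfy
\begin{equation}\label{e.SRB}
\mu_x\ll\Leb_{W^u(x)}\quad\text{for $\mu$-almost every }x.
\end{equation}

\begin{Theorem}[{\cite[Proposition 3.1]{LeS82}; see also \cite[Section 3]{LeY85}}]\label{Thm:LS}
If $\mu$ is ergodic for $T$ and has a positive exponent, then there is an increasing generating measurable partition subordinate to $W^u$.
\end{Theorem}

\section{Proof of Theorem~\ref{Thm:SRB-to-sep}: separability}\label{Sec:sep}

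\subsection{The distance $D$}

In this subsection $T$ is any homeomorphism of a compact metric space.
The function $d_n$ is a metric that defines the topology of $M$, and $D_n$ is its Kantorovich distance.
Thus the infimum in Definition~\ref{Def:D} is attained, $D_n$ metrizes the weak-$*$ topology, and
\begin{equation}\label{e.dual}
D_n(\nu,\nu')=\sup\Big\{\int f\dd\nu-\int f\dd\nu':\ f\text{ is $1$-Lipschitz for }d_n\Big\};
\end{equation}
see \cite[Chapters 1 and 7]{Vil03}.
In particular, $D$ is a Borel measurable pseudometric bounded by $1$.

\begin{Lemma}\label{Lem:D}
The following hold for probability measures on $M$.
\begin{enumerate}
\item[(a)] $D(T_*\nu,T_*\nu')=D(\nu,\nu')$.
\item[(b)] If $\nu_\omega,\nu'_\omega$ depend measurably on a point $\omega$ of a probability space $(\Omega,p)$, then
$$D_n\Big(\int\nu_\omega\dd p,\int\nu'_\omega\dd p\Big)\le\int D_n(\nu_\omega,\nu'_\omega)\dd p,$$
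and the same is true for $D$.
\item[(c)] If $\phi$ is a Borel map into $M$ and $\limsup_{k\to+\infty}d(T^kz,T^k\phi(z))\le\varepsilon$ for $\nu$-almost every $z$, then $D(\nu,\phi_*\nu)\le\varepsilon$.
\item[(d)] For each $m$, the set $\{\nu:\nu\ll m\}$ has a countable $D$-dense subset.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The map $T\times T$ sends the couplings of $\nu,\nu'$ bijectively to those of $T_*\nu,T_*\nu'$, and $|d_n(Tx,Ty)-d_n(x,y)|\le1/n$.

(b) For $D_n$ this follows from~\eqref{e.dual}. Since $D_n\le1$, Fatou's lemma gives it for $D$.

(c) Use the coupling $({\rm id},\phi)_*\nu$ and Fatou's lemma.

(d) Since $d_n\le1$, after subtracting a constant we may assume $|f|\le1$ in~\eqref{e.dual}.
Hence $D(gm,g'm)\le\|g-g'\|_{L^1(m)}$ for probability densities $g,g'$.
These densities form a subset of the separable metric space $L^1(m)$.
\end{proof}

\subsection{Projection along stable manifolds}

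We return to the setting of Section~\ref{Sec:Pesin}.

\begin{Lemma}\label{Lem:projection}
There are a Borel map $\pi:\Lambda\to M$ with $\pi(z)\in W^s(z)$ for all $z$, and a probability measure $m$ on $M$, with the following property.
If $V$ is a disc such that $T_zV\oplus E^s(z)=T_zM$ for all $z\in V\cap\Lambda$, then $\Leb_V(V\cap\pi^{-1}N)=0$ for every Borel set $N$ with $m(N)=0$.
\end{Lemma}

\begin{proof}
Through each $q\in\PES_\ell$ draw a small smooth disc $\Sigma$ whose tangent space at $q$ is complementary to $E^s(q)$.
By $C^1$ continuity, $q$ has an open neighborhood $U$ in $\PES_\ell$ such that, for $z\in U$, the disc $W^s_\ell(z)$ meets $\Sigma$ transversally in a single point $h(z)$, which is continuous in $z$.
Each block is covered by finitely many such neighborhoods.
We obtain a sequence $(U_j,\Sigma_j,h_j)_{j\ge1}$ with $\bigcup_jU_j=\Lambda$.
Set
$$\pi(z)=h_j(z)\ \text{ for the least $j$ with }z\in U_j,\qquad m=\sum_{j\ge1}2^{-j}\frac{\Leb_{\Sigma_j}}{\Leb_{\Sigma_j}(\Sigma_j)}.$$

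Let $V$ and $N$ be as in the statement, so that $\Leb_{\Sigma_j}(N)=0$ for all $j$.
Near each point of $V\cap U_j$, the restriction of $h_j$ to $V\cap U_j$ is a stable holonomy from $V$ to $\Sigma_j$.
Countably many of the neighborhoods given by Theorem~\ref{Thm:holonomy} cover $V\cap U_j$, so $V\cap h_j^{-1}N$ is $\Leb_V$-null.
Finally, $\pi^{-1}N\subset\bigcup_jh_j^{-1}N$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:SRB-to-sep}}

\begin{proof}[Proof of Theorem~\ref{Thm:SRB-to-sep}]
Let $\{\mu_x\}$ be the conditional measures of a partition subordinate to $W^u$.
For $0<\tau\le1$ put
$$\mu_x^\tau=\frac1\tau\int_0^\tau T^t_*\mu_x\dd t.$$
Since $\mu$ is flow-invariant, $\int\mu_x^1\dd\mu(x)=\mu$, and so $\mu_x^1(\Lambda)=1$ for almost every $x$.
Fix $x\in\Gamma$ for which this and~\eqref{e.SRB} hold.
As $\mu_x^\tau\le\tau^{-1}\mu_x^1$, the probability measure $\pi_*\mu_x^\tau$ is defined for every $\tau$.

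\begin{Claim}
$\pi_*\mu_x^\tau\ll m$ for all $0<\tau\le1$.
\end{Claim}

\begin{proof}[Proof of the Claim]
It is enough to treat $\tau=1$.
Consider the $C^1$ map
$$\Phi:W^u(x)\times(0,1)\to M,\qquad\Phi(y,t)=T^ty.$$
By~\eqref{e.SRB}, $\mu_x^1$ is the image under $\Phi$ of a measure that is absolutely continuous with respect to the volume of $W^u(x)\times(0,1)$.
So we must show that $\Phi^{-1}(\pi^{-1}N)$ has zero volume whenever $m(N)=0$.

Suppose that $z=\Phi(y,t)\in\Lambda$.
Then $y\in\Gamma$, and the image of the derivative of $\Phi$ at $(y,t)$ is
$$D_yT^t(E^u(y))+\RR X(z)=E^u(z)\oplus E^c(z).$$
Hence this derivative is injective, and its image is complementary to $E^s(z)$.
It follows that each point of $\Phi^{-1}(\Lambda)$ has a neighborhood $O$ that $\Phi$ maps diffeomorphically onto a disc $V$ satisfying the hypothesis of Lemma~\ref{Lem:projection}.
By that lemma, $O\cap\Phi^{-1}(\pi^{-1}N)$ has zero volume.
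Countably many such sets $O$ cover $\Phi^{-1}(\Lambda)$, which proves the Claim.
\end{proof}

Let $v=\max\|X\|$.
For all $z$ and $k$ we have $d(T^kz,T^kT^tz)\le v|t|$.
So Lemma~\ref{Lem:D}(c) gives $D(\mu_x,T^t_*\mu_x)\le v|t|$, and Lemma~\ref{Lem:D}(b) gives $D(\mu_x,\mu_x^\tau)\le v\tau$.
Since $\pi(z)\in W^s(z)$, Lemma~\ref{Lem:D}(c) also gives $D(\mu_x^\tau,\pi_*\mu_x^\tau)=0$.
Therefore
$$D(\mu_x,\pi_*\mu_x^\tau)\le v\tau .$$
Letting $\tau\to0$, we see from the Claim that $\mu_x$ lies in the $D$-closure of $\{\nu:\nu\ll m\}$.
The measure $m$ does not depend on $x$, so Lemma~\ref{Lem:D}(d) provides the required set $\cC$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:sep-to-B}: the B-property}\label{Sec:B}

Throughout this section, $T$ and $\mu$ are as in Theorem~\ref{Thm:sep-to-B}, and $\eta$ is an increasing, generating, $D$-separable partition with conditional measures $\{\mu_x\}$.

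\subsection{The distance between conditional measures}

\begin{Proposition}\label{Pro:zero}
$\displaystyle\int D_n(\mu_x,\mu)\dd\mu(x)\to0$ as $n\to\infty$.
\end{Proposition}

\begin{proof}
Let $S=T\times T$ and $F(x,y)=D(\mu_x,\mu_y)$.

\smallskip
\emph{Step 1: $F$ is $S$-invariant.}
The conditional measure of the partition $T\eta$ at $Tx$ is $T_*\mu_x$.
Since $\eta$ refines $T\eta$, for almost every $x$ we have
$$T_*\mu_x=\int\mu_w\dd(T_*\mu_x)(w)=\int\mu_{Tz}\dd\mu_x(z).$$
By Lemma~\ref{Lem:D}(a) and (b), for $\mu\times\mu$-almost every $(x,y)$,
$$F(x,y)=D(T_*\mu_x,T_*\mu_y)\le\iint F(Tz,Tw)\dd\mu_x(z)\dd\mu_y(w).$$
In other words, $0\le F\le Q(F\circ S)$, where $Q$ is the conditional expectation with respect to $\eta\times\eta$.
Since $Q$ is an orthogonal projection in $L^2(\mu\times\mu)$,
$$\|F\|_2\le\|Q(F\circ S)\|_2\le\|F\circ S\|_2=\|F\|_2.$$
Both inequalities are thus equalities.
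The first gives $F=Q(F\circ S)$, and the second gives $Q(F\circ S)=F\circ S$.

\smallskip
\emph{Step 2: $F$ vanishes.}
As $S$ is ergodic, $F$ equals a constant $c$ almost everywhere.
Given $\varepsilon>0$, the countably many sets $\{x:D(\mu_x,\nu)<\varepsilon\}$, $\nu\in\cC$, cover $M$ modulo $\mu$.
One of them, say $B$, has positive measure, and $F<2\varepsilon$ on $B\times B$.
Hence $c<2\varepsilon$, and so $c=0$.

\smallskip
Finally, $\mu=\int\mu_y\dd\mu(y)$, so Lemma~\ref{Lem:D}(b) and bounded convergence give
\[
\int D_n(\mu_x,\mu)\dd\mu(x)\le\iint D_n(\mu_x,\mu_y)\dd\mu(x)\dd\mu(y)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Very weak Bernoulli partitions}

Let $\cP$ be a finite Borel partition, and let $\cP(x)$ be the atom containing $x$.
A probability measure on $M$ determines a distribution of the word $(\cP(Tx),\dots,\cP(T^nx))$.
Ornstein's distance $\bar d_n^{\cP}(\nu,\nu')$ is the minimum, over all couplings of the two word distributions given by $\nu$ and $\nu'$, of the expected proportion of places where the words differ.
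In particular, for every coupling $\lambda$ of $\nu$ and $\nu'$,
\begin{equation}\label{e.dbar}
\bar d_n^{\cP}(\nu,\nu')\le\int\frac1n\sum_{k=1}^n\mathbf 1_{[\cP(T^kx)\ne\cP(T^ky)]}\dd\lambda(x,y).
\end{equation}
For a set $A$ of positive measure we write $\mu_A=\mu(A\cap\cdot)/\mu(A)$.
Atoms of measure zero are ignored.

\begin{Definition}[{see \cite{Orn74} or \cite[Section IV.2]{Shi96}}]
The partition $\cP$ is \emph{very weak Bernoulli} if for every $\varepsilon>0$ there is $n\ge1$ such that, for all $N\ge0$,
$$\sum_{A\in\bigvee_{k=0}^NT^k\cP}\mu(A)\,\bar d_n^{\cP}(\mu_A,\mu)<\varepsilon.$$
\end{Definition}

\begin{Theorem}[Ornstein \cite{Orn70a,Orn70b,Orn74}]\label{Thm:Ornstein}
Let $T$ be an ergodic automorphism of a Lebesgue probability space.
Assume that $\cP_1\le\cP_2\le\cdots$ are finite very weak Bernoulli partitions, and that $\bigvee_{j\ge1}\bigvee_{k\in\ZZ}T^k\cP_j$ is the partition into points modulo null sets.
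Then $T$ is isomorphic to a Bernoulli shift.
\end{Theorem}

\subsection{Proof of Theorem~\ref{Thm:sep-to-B}}

\begin{Proposition}\label{Pro:VWB}
Every finite Borel partition $\cP\le\eta$ is very weak Bernoulli.
\end{Proposition}

\begin{proof}
Let $\varepsilon>0$.
Choose a compact subset of each atom of $\cP$ so that the union $K$ of these subsets has measure greater than $1-\varepsilon$.
Let $r>0$ be a lower bound for their mutual distances.
Then, for all $x,y\in M$,
\begin{equation}\label{e.pointwise}
\mathbf 1_{[\cP(x)\ne\cP(y)]}\le\mathbf 1_{M\setminus K}(x)+\mathbf 1_{M\setminus K}(y)+\frac{d(x,y)}r.
\end{equation}
By Proposition~\ref{Pro:zero}, we can fix $n$ with $\int D_n(\mu_x,\mu)\dd\mu(x)<\varepsilon r$.

Let $N\ge0$, and let $A$ range over the atoms of $\bigvee_{k=0}^NT^k\cP$.
For $k\ge0$ we have $T^k\cP\le T^k\eta\le\eta$.
Hence each $A$ is a union of atoms of $\eta$ modulo $\mu$, and $\mu_A=\int\mu_x\dd\mu_A(x)$.
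Choose a coupling $\lambda_A$ of $\mu_A$ and $\mu$ that attains $D_n(\mu_A,\mu)$, and put $\lambda=\sum_A\mu(A)\lambda_A$.
Both marginals of $\lambda$ equal $\mu$, and by Lemma~\ref{Lem:D}(b),
$$\int d_n\dd\lambda=\sum_A\mu(A)D_n(\mu_A,\mu)\le\int D_n(\mu_x,\mu)\dd\mu(x)<\varepsilon r.$$
Now apply~\eqref{e.dbar} to each $\lambda_A$, and~\eqref{e.pointwise} to each pair $(T^kx,T^ky)$.
Since the marginals of $\lambda$ are $T$-invariant,
$$\sum_A\mu(A)\,\bar d_n^{\cP}(\mu_A,\mu)\le2\mu(M\setminus K)+\frac1r\int d_n\dd\lambda<3\varepsilon.$$
The integer $n$ was chosen independently of $N$, so $\cP$ is very weak Bernoulli.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sep-to-B}]
Since $\eta$ is measurable, there are finite Borel partitions $\cP_1\le\cP_2\le\cdots$ with $\bigvee_j\cP_j=\eta$ modulo $\mu$.
They are very weak Bernoulli by Proposition~\ref{Pro:VWB}.
Moreover, $\bigvee_j\bigvee_kT^k\cP_j=\bigvee_kT^k\eta$ is the partition into points, because $\eta$ is generating.
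We conclude by Theorem~\ref{Thm:Ornstein}.
\end{proof}

\begin{Remark}
The same argument proves Ledrappier's theorem~\cite{Led84} that weakly mixing SRB measures of $C^{1+\beta}$ diffeomorphisms without zero exponents are Bernoullian.
There the unstable manifolds are already transverse to $E^s$, so $\pi_*\mu_x\ll m$ and no averaging in time is needed.
\end{Remark}

\appendix

\section{Weak mixing of the time-one map}

We include the proof of the following standard fact.

\begin{Lemma}\label{Lem:time-one}
If $\mu$ is weakly mixing for the flow $\{T^t\}_{t\in\RR}$, then $(T\times T,\mu\times\mu)$ is ergodic.
\end{Lemma}

\begin{proof}
For measurable sets $A,B$, let $a(s)=|\mu(A\cap T^{-s}B)-\mu(A)\mu(B)|$.
We have $|a(s+u)-a(s)|\le\mu(B\triangle T^{-u}B)$.
The right side tends to $0$ with $u$, as one sees by approximating $\mathbf 1_B$ in $L^1(\mu)$ by continuous functions.
For $0<\delta\le1$,
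$$\frac1n\sum_{k=0}^{n-1}a(k)\le\frac1{\delta n}\int_0^na(s)\dd s+\sup_{0\le u\le\delta}\mu(B\triangle T^{-u}B).$$
Letting $n\to\infty$ and then $\delta\to0$ shows that the map $T$ is weakly mixing.
This is equivalent to the ergodicity of $T\times T$ \cite[Theorem 1.24]{Wal82}.
\end{proof}

\end{document}
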